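\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ls}{\Lambda_{\mathrm{stab}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{Def}{Definition}

\begin{document}

\title{A short proof of the geodesic hypothesis\\ for Klein--Gordon solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Yang proved that a stable soliton of size $\ep$ and amplitude $\delta\ll\ep$, evolving by the Einstein-scalar field system, follows a timelike geodesic of a given vacuum spacetime for any prescribed time, and changes the metric by $O(\ep)$ in $C^1$. We give a shorter proof, with the same range of $\delta$ and the same rates. We extend the velocity of the geodesic to a unit vector field $X$ and apply one energy identity, with multiplier $X-i\om$, three times. No Fermi coordinates are needed, and only the phase and the position of the soliton are modulated.
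\end{abstract}

\section{Introduction}

The geodesic hypothesis asserts that a small body acted on by gravity alone moves along a timelike geodesic. To derive it from the field equations, one must choose a model for the body, solve the coupled equations for a time that does not shrink with the body, and locate the body in the resulting spacetime. Following Stuart \cite{S3} and Yang \cite{Yang}, we model the body by a complex scalar field $\phi^\ep$ of size $\ep$ and amplitude $\delta$, subject to
\begin{equation}\label{system}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=T_{\mu\nu}\big(g,\phi^\ep;\V_{\ep,\delta}(\phi^\ep)\big),\qquad
\Box_g\phi^\ep=\V_{\ep,\delta}'(\phi^\ep).
\end{equation}
Here $\ip ab=\operatorname{Re}(a\bar b)$, a prime denotes the gradient on $\mathbb C=\R^2$, and
\begin{gather*}
T_{\mu\nu}(g,u;W)=\ip{\pa_\mu u}{\pa_\nu u}-g_{\mu\nu}\big(\tfrac12\ip{\pa^\alpha u}{\pa_\alpha u}+W\big),\\
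\V_{\ep,\delta}(z)=\delta^2\ep^{-2}\V(z/\delta),\qquad \V(z)=\frac{m^2}2|z|^2-\frac{|z|^{p+1}}{p+1}.
\end{gather*}
We write $\pa$ for spacetime coordinate derivatives and $\nabla$ for spatial ones.

The background is a vacuum spacetime $([0,T]\times\R^3,h)$ satisfying, for some $K_0$,
\begin{equation}\label{background}
\begin{gathered}
K_0^{-1}I\le (h^{kl})\le K_0I,\qquad K_0^{-1}\le -h^{00}\le K_0,\qquad |h^{\mu\nu}|\le K_0,\\
\|h\|_{C^4}+\big\||x|^{1/2}\pa h\big\|_{L^\infty}+\big\||x|\pa^kh\big\|_{L^\infty}\le K_0,\qquad k=2,3,4.
\end{gathered}
\end{equation}
Let $(\bar h,\bar k)$ be its first and second fundamental forms at $t=0$. Data $(\bar g,\bar K,\phi_0^\ep,\phi_1^\ep)$ for \eqref{system} prescribe the two fundamental forms, the field and its unit normal derivative. They obey the constraints
\begin{equation}\label{constraints}
\begin{aligned}
R(\bar g)-|\bar K|^2+(\operatorname{tr}\bar K)^2&=|\phi_1^\ep|^2+|\bar\nabla\phi_0^\ep|^2+2\V_{\ep,\delta}(\phi_0^\ep),\\
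\bar\nabla^j\bar K_{ij}-\bar\nabla_i\operatorname{tr}\bar K&=\ip{\phi_1^\ep}{\bar\nabla_i\phi_0^\ep},
\end{aligned}
\end{equation}
where $\bar\nabla$ is the connection of $\bar g$. With $\|u\|_{H^k_\ep}=\|u(\ep\,\cdot)\|_{H^k}$, we assume
\begin{equation}\label{data}
\begin{aligned}
\|\delta^{-1}\phi_0^\ep-\phi_S^\ep(\cdot\,;\la_0)\|_{H^3_\ep}+\ep\|\delta^{-1}\phi_1^\ep-n\phi_S^\ep(\cdot\,;\la_0)\|_{H^2_\ep}&\le C_0\ep,\\
\|\nabla(\bar g-\bar h)\|_{H^2_\ep}+\|\bar K-\bar k\|_{H^2_\ep}&\le C_0\delta^2\ep^{-1}.
\end{aligned}
\end{equation}
As in \cite{Yang}, it is understood that $\bar g-\bar h$ vanishes at infinity. The parameter $\la_0=(\om_0,\theta_0,\xi_0,u_0)\in\Ls(0)$ lists the frequency, phase, position and velocity of a stable soliton; see Definition \ref{def}. Let $(t,\gamma_0(t))$ be the timelike geodesic of $h$ with $\gamma_0(0)=\xi_0$ and $\gamma_0'(0)=u_0$. It crosses the whole slab, since causal curves have bounded coordinate speed.

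We prove the main theorem of \cite{Yang} in the following form.

\begin{thm}\label{main}
Let $h$ be a vacuum metric satisfying \eqref{background}. Fix $2\le p<\frac73$, $q>1$, $\la_0\in\Ls(0)$ and $C_0$. There are $\ep^*,C>0$ with the following property. Let $0<\ep<\ep^*$, and let either $0<\delta\le\ep^q$, or $\delta=\ep_0\ep$ with $0<\ep_0<\ep^*$. Then for all data satisfying \eqref{constraints} and \eqref{data}, the system \eqref{system} has a solution $([0,T]\times\R^3,g,\phi^\ep)$, unique up to diffeomorphism. In suitable coordinates on the slices $\{t\}\times\R^3$, independent of $\ep$, there is a $C^1$ curve $\la(t)=(\om_0,\theta(t),\xi(t),u_h(t))\in\Ls(t)$ such that for all $t\in[0,T]$:
\begin{itemize}
\item[(1)] the metric satisfies
\[\|\pa(g-h)(t)\|_{H^2_\ep}\le C\delta^2\ep^{-1}\le C\ep;\]
\item[(2)] the field satisfies
\[\|\delta^{-1}\phi^\ep(t)-\phi_S^\ep(\cdot\,;\la(t))\|_{H^3_\ep}+\ep\|\delta^{-1}\pa_t\phi^\ep(t)-\psi_S^\ep(\cdot\,;\la(t))\|_{H^2_\ep}\le C\ep;\]
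\item[(3)] the position and velocity satisfy
\[|\xi(t)-\gamma_0(t)|+|u_h(t)-\gamma_0'(t)|\le C\ep.\]
\end{itemize}
\end{thm}

\begin{remark}
The statement in \cite{Yang} allows a new foliation and a frequency $\om_0+O(\ep)$. Here the given foliation and the initial frequency suffice. The spatial coordinates are changed only for $t>0$ and far from the geodesic.
\end{remark}

\begin{remark}
We quote two classical ingredients, both also quoted in \cite{Yang}: the properties of the ground state in Theorem \ref{ground}, and the local Cauchy theory recalled in Section \ref{sec:red}. No result of \cite{S1,S2,S3,Yang} is used. The existence of data satisfying \eqref{constraints} and \eqref{data} is a separate theorem of \cite{Yang}, which we do not revisit.
\end{remark}

Geroch and Jang \cite{GJ} and Ehlers and Geroch \cite{EG} showed that a timelike curve along which suitable bodies concentrate must be a geodesic. They do not construct such bodies. For solitons this was done by Stuart, on a fixed background \cite{S2} and for the coupled system \cite{S3}, in the latter case for short times and $q\ge\frac74$. Yang \cite{Yang} reached arbitrary $T$ and the range of $\delta$ above, and we know of no other proof of that result. Related theorems treat charged solitons \cite{LS,MYY} and small black holes \cite{Hintz}.

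Yang works in Fermi coordinates and modulates all eight parameters of the soliton. He expands the energy, three weighted momenta and a weighted charge. For the higher norms he differentiates the modulation equations twice and introduces a second modulation curve. The proof below removes these steps by two observations. First, if the multiplier has \emph{unit length}, a single functional has the same value, up to $O(\ep^2)$, on every soliton moving with it. Second, the operator $X-i\om$ nearly annihilates such solitons, so the higher energy estimate can be made on the field itself, with no reference to modulation equations.

We keep three ideas of \cite{Yang}: reaching time $T$ by a linear Gronwall inequality, commuting only with a timelike field along the motion and recovering the other derivatives by ellipticity, and integrating by parts along that field in the estimate for the metric. The energy--charge functional, its coercivity and modulation go back to \cite{Shatah,Weinstein,GSS}, and to \cite{S1} for moving Klein--Gordon solitons. Such functionals were used in slowly varying potentials in \cite{BJ,FGJS}. Approximate Killing fields along a world line appear in \cite{GJ}.

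Section \ref{sec:flat} treats solitons in flat space and Section \ref{sec:idea} outlines the argument. Section \ref{sec:X} constructs $X$ and its energy, and Section \ref{sec:red} fixes the gauge. We estimate the scalar field in Section \ref{sec:stab}. In Section \ref{sec:end} we estimate the metric and conclude.

\section{Preliminaries on Solitons in Minkowski Space}\label{sec:flat}

The following facts are proved in \cite{BL,Kwong,Weinstein}; see also \cite[Section 2.1]{CGNT}.

\begin{thm}\label{ground}
For $1<p<5$ and $|\om|<m$, the equation $\Delta f-(m^2-\om^2)f+f^p=0$ has a unique positive radial solution $f=f_\om\in H^1(\R^3)$. It is smooth, and it decays exponentially together with its derivatives of order at most three. The operator
\[L_-=-\Delta+m^2-\om^2-f^{p-1}\]
is nonnegative, with kernel spanned by $f$. The operator
\[L_+=-\Delta+m^2-\om^2-pf^{p-1}\]
has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $\pa_1f,\pa_2f,\pa_3f$.
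\end{thm}

By scaling, $f_\om(y)=(m^2-\om^2)^{1/(p-1)}f_*(\sqrt{m^2-\om^2}\,y)$ for a fixed function $f_*$. Hence
\begin{equation}\label{stable}
\sigma:=-\frac d{d\om}\big(\om\|f_\om\|_{L^2}^2\big)>0\qquad\text{when}\qquad \frac{p-1}{6-2p}<\frac{\om^2}{m^2}<1.
\end{equation}
From now on $2\le p<\frac73$ and $\om$ lies in this range. Since $p\ge2$, the Hessian $\V''$ is locally Lipschitz.

Let $G$ be a constant Lorentzian metric on $\R^{1+3}$ with spacelike time slices. Let $U,e_1,e_2,e_3$ be an orthonormal frame with $U$ future timelike. Given a point $(t,\xi)$, write the points of $\R^{1+3}$ as $(t,\xi)+\tau U+y^ae_a$. The soliton with center $(t,\xi)$, four-velocity $U$ and phase $\theta$ is
\begin{equation}\label{Phi}
\Phi=e^{i(\theta+\om\tau)}f(y).\qquad\text{It satisfies}\qquad \Box_G\Phi=\V'(\Phi),\quad (U-i\om)\Phi=0.
\end{equation}
Put
\begin{equation}\label{frame}
b_a=e_a^0/U^0,\qquad E_a=e_a-b_aU,\qquad \kappa=1-|b|^2=-G^{00}/(U^0)^2>0.
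\end{equation}
The $E_a$ are tangent to the slices. On the slice through $(t,\xi)$ we have
\begin{equation}\label{slice}
\tau=-b\cdot y,\qquad x=\xi+y^aE_a,\qquad dy=U^0\sqrt{|G|}\,dx,
\end{equation}
where $|G|=|\det G|$. The last formula holds because $(U,E_1,E_2,E_3)$ has determinant $\pm|G|^{-1/2}$.

\begin{Def}\label{def}
The set $\Ls(t)$ consists of all $\la=(\om,\theta,\xi,u_h)$ with $\om$ as in \eqref{stable} and $\pa_t+u_h\cdot\nabla$ timelike for $G=h(t,\xi)$. Let $U$ be the normalization of this vector. Then $\phi_S^\ep(\cdot\,;\la)$, $\psi_S^\ep(\cdot\,;\la)$ and $n\phi_S^\ep(\cdot\,;\la)$ are the restrictions to $\{t\}\times\R^3$ of the function $e^{i(\theta+\om\tau)/\ep}f_\om(y/\ep)$, of its coordinate time derivative, and of its derivative along the future unit normal of $G$.
\end{Def}

This is \cite[Definition 1]{Yang} written without matrices. We need two properties of $\Phi$. The second is von Laue's theorem \cite{Laue}.

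\begin{lem}\label{laue}
On the slice through $(t,\xi)$ the following hold.
\begin{itemize}
\item[(a)] Let $B$ be one of $\ip{\pa_\mu\Phi}{\pa_\nu\Phi}$, $\ip{\pa_\mu\Phi}{i\Phi}$, $\V(\Phi)$. Then for every $C^2$ function $c$,
\[\Big|\int (c(x)-c(\xi))B\,dx\Big|\le C\|\nabla^2c\|_{L^\infty},\]
where $C$ is locally uniform in $(G,U)$.
\item[(b)] The tensor $\int T^{\mu\nu}(G,\Phi;\V(\Phi))\,dx$ is a multiple of $U^\mu U^\nu$.
\end{itemize}
\end{lem}

\begin{proof}
Each $B$ is a linear combination of $\pa_af\,\pa_bf$, $f^2$ and $\V(f)$. It is therefore even in $x-\xi$ and decays exponentially. The linear term of the Taylor expansion of $c$ integrates to zero, which gives (a).

In the coordinates $(\tau,y)$ the tensor $T$ is divergence free and independent of $\tau$, and $T_{\tau a}=\ip{i\om\Phi}{\pa_a\Phi}=0$. Thus $\pa_aT_{ab}=0$. Multiplying by $y^c$ and integrating gives $\int T_{cb}\,dy=0$. Only the $\tau\tau$ component survives, which is (b).
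\end{proof}

For complex pairs $Z=(z,w)=(z_1+iz_2,w_1+iw_2)\in H^1\times L^2$, define
\begin{gather*}
\HH(Z,Z)=\kappa\|w\|_{L^2}^2+(L_+z_1,z_1)+(L_-z_2,z_2),\\
\ell_0(Z)=\int fz_2,\qquad \ell_a(Z)=\int z_1\pa_af\quad(a=1,2,3),\qquad
\ell_4(Z)=\int \big(2\om fz_1+2z_2\,b\cdot\nabla f+\kappa fw_2\big).
\end{gather*}
The form $\HH$ will be the second variation of our energy, and $\ell_4$ the first variation of the charge.

\begin{prop}\label{coercive}
For each $b_*<1$ there are $c,C>0$ such that, for $|b|\le b_*$,
\[\HH(Z,Z)\ge c\|Z\|_{H^1\times L^2}^2-C\sum_{k=0}^4\ell_k(Z)^2.\]
\end{prop}

\begin{proof}
We have $L_+\pa_\om f=2\om f$ and $L_-((b\cdot y)f)=-2b\cdot\nabla f$. So $\ell_4=\HH(Z_*,\cdot)$ with $Z_*=(\pa_\om f-i(b\cdot y)f,\ if)$, and
\[\HH(Z_*,Z_*)=\om\,\pa_\om\|f\|_{L^2}^2+(|b|^2+\kappa)\|f\|_{L^2}^2=-\sigma<0.\]
By Theorem \ref{ground}, $\HH$ is not negative definite on any plane. Hence $\HH\ge0$ on $\ker\ell_4$. Writing $Z=sZ_*+Z'$ with $\ell_4(Z')=0$, we get
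\begin{equation}\label{penalty}
\HH(Z,Z)+\frac2\sigma\ell_4(Z)^2+\sum_{k=0}^3\ell_k(Z)^2=\sigma s^2+\HH(Z',Z')+\sum_{k=0}^3\ell_k(Z)^2\ge0.
\end{equation}
Suppose this vanishes. Then $s=0$, so $Z$ is $\HH$-orthogonal to $Z_*$. By Cauchy--Schwarz it is also $\HH$-orthogonal to $\ker\ell_4$. Thus $Z$ lies in the kernel of $\HH$, which is spanned by $(if,0)$ and the $(\pa_af,0)$. Since $\ell_0(Z)=\dots=\ell_3(Z)=0$, we get $Z=0$.

The form \eqref{penalty} is therefore positive definite. It is a compact perturbation of the coercive form $\kappa\|w\|^2+\|\nabla z\|^2+(m^2-\om^2)\|z\|^2$, so it is coercive. It is norm continuous in $b$, so the constant is uniform for $|b|\le b_*$.
\end{proof}

\section{The Main Idea of the Proof}\label{sec:idea}

After rescaling, the soliton has size one, the background varies on the scale $\ep^{-1}$, and the time interval is $[0,T/\ep]$. Let $X$ be a unit timelike field that is tangent to the geodesic and has vanishing covariant derivative there. Put $D=X-i\om$.

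Let $I$ be the energy of $\phi$ with multiplier $D\phi$. We compare $\phi$ with the soliton of four-velocity $X$ at its center. Since $X$ has unit length, $I$ takes the same value on all these solitons up to $O(\ep^2)$. Together with conservation of charge, the excess over this value controls the squared $H^1$ distance to the soliton.

Apart from a term involving $g-h$, the derivative of $I$ is the integral of $-\frac12T^{\mu\nu}\pi_{\mu\nu}$, where $\pi=\mathcal L_Xh$. By Lemma \ref{laue}, the soliton contributes a multiple of $\pi(X,X)=0$, up to $O(\ep^3)$. The term linear in the remainder is small because $\pi$ vanishes on the geodesic. This is the only use of the geodesic equation.

The same energy identity, applied to $D^2\phi$, gives the $H^3$ estimate. Applied to $g-h$ with $\om$ replaced by $0$, it gives the estimate for the metric. There the source is invariant under phase rotations of $\phi$, so its $X$-derivative is as small as $D\phi$. One integration by parts then compensates for the length of the time interval.

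\section{Construction of the Vector Field and Its Energy}\label{sec:X}

We write $A\les B$, or $A=O(B)$, if $|A|\le CB$ with $C$ depending only on $h,T,m,p,\la_0,C_0$. We set $\om=\om_0$. We fix a smooth cutoff $0\le\chi_0\le1$ on $\R^3$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\subsection{The Background}

Write $\pa_t=Nn+\beta$, where $n$ is the future unit normal of the slices for $h$, $N$ is the lapse and $\beta$ is the shift. We first improve the decay of $\nabla\beta$ at $t=0$. This is needed only for the initial bound in Lemma \ref{local}.

\begin{lem}\label{shift}
After a smooth time-dependent change of spatial coordinates, equal to the identity at $t=0$ and near the geodesic, we have $|h|+|h^{-1}|\les1$, $-h^{00}\gtrsim1$ and
\[|\pa h|^2+\sum_{k=2}^4|\pa^kh|+|\nabla\beta(0,x)|\les(1+|x|)^{-1}.\]
\end{lem}

\begin{proof}
Let $\beta_*$ be the mollification of $\beta(0,\cdot)$ at unit scale, and put $A=(1-\chi_0(\cdot/R))\beta_*$. By \eqref{background}, $|A|\les1$ and $|\nabla A|\les(R+|x|)^{-1/2}$. Fix $R$ so large that $T|\nabla A|\le\frac12$ and $|\gamma_0|<R$. Then $x=x'-tA(x')$ is a diffeomorphism of each slice, with $|x-x'|\les1$. The spacetime Jacobian and its inverse are bounded.

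Again by \eqref{background}, $\nabla(\beta(0,\cdot)-A)$ and $\nabla^kA$, $2\le k\le5$, are $O((1+|x|)^{-1})$. The bounds on the new components of $h$ follow by the chain rule. The new shift at $t=0$ is $\beta-A$.
\end{proof}

We use these coordinates from now on and still call them $(t,x)$. The hypotheses on the data are unaffected.

\begin{lem}\label{field}
There is a future directed vector field $X$, bounded in $C^3$, with $h(X,X)=-1$ everywhere. Along the geodesic it is the unit tangent and satisfies $\nabla^hX=0$.
\end{lem}

\begin{proof}
Let $U(t)$ be the unit tangent and $\Gamma^\mu_{j\nu}(t)$ the Christoffel symbols of $h$ at $(t,\gamma_0(t))$. Put
\[Y^\mu(t,x)=U^\mu(t)-\Gamma^\mu_{j\nu}(t)U^\nu(t)\,(x-\gamma_0(t))^j.\]
This field is $C^3$. On the geodesic $\nabla^h_jY=0$ by construction, and $\nabla^h_UY=0$ by the geodesic equation. Hence $\nabla^hY=0$ there.

Let $\chi=\chi_0((x-\gamma_0(t))/r_0)$, with $r_0$ so small that $Y$ is future timelike on the support of $\chi$. Then $\chi Y+(1-\chi)n$ is future timelike and equals $n$ outside a compact set. Let $X$ be its normalization. The normalizing factor has zero differential on the geodesic, so $\nabla^hX=0$ there.
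\end{proof}

Note that $X^0\ge\sqrt{-h^{00}}\gtrsim1$. The Gram--Schmidt process applied to $X,\pa_1,\pa_2,\pa_3$ gives an $h$-orthonormal frame $X,e_1,e_2,e_3$, bounded in $C^3$. Define $b_a$, $E_a$ and $\kappa\gtrsim1$ at each point by \eqref{frame}.

We now rescale. Until the last paragraph of the proof, the components of $g,h,X,e_a$ are evaluated at $(\ep t,\ep x)$ and keep their names. We put
\[\phi(t,x)=\delta^{-1}\phi^\ep(\ep t,\ep x),\qquad \gamma(t)=\ep^{-1}\gamma_0(\ep t),\qquad 0\le t\le T/\ep.\]
Then
\begin{equation}\label{slow}
|\pa^k(h,X,e_a)|\les\ep^k\quad(k\le3),\qquad |\pa h|^2+\sum_{k=2}^4|\pa^kh|\les\frac{\ep^2}{1+\ep|x|}.
\end{equation}
The tensor $\pi=\mathcal L_Xh$ vanishes on the geodesic, and $\pi(X,X)=X(h(X,X))$. Therefore
\begin{equation}\label{pi}
\pi(X,X)=0,\qquad |\pa^k\pi|\les\ep^{k+1}\quad(k\le2),\qquad |\pi(t,x)|\les\ep^2|x-\gamma(t)|.
\end{equation}

\subsection{The Energy Identity}

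Let $D=X-i\om$, and let $g$ be a Lipschitz metric with $\|g-h\|_{L^\infty}$ small. For a complex function $u$ and a real function $W$, set
\[L=\tfrac12\ip{\pa^\mu u}{\pa_\mu u}+W,\qquad I_g[u,W](t)=\int\big(X^0L-\ip{\pa^0u}{Du}\big)\sqrt{|g|}\,dx,\]
with indices raised by $g$.

\begin{lem}\label{energy}
Suppose that $u,\pa u\in C_tL^2$, $\Box_gu\in L^1_tL^2$ and $W,\pa W\in L^1_{t,x}$. Then
\begin{gather}
\frac d{dt}I_g[u,W]=-\int\Big(\ip{\Box_gu}{Du}-XW+\tfrac12T^{\mu\nu}(g,u;W)(\mathcal L_Xg)_{\mu\nu}\Big)\sqrt{|g|}\,dx,\label{flux}\\
I_h[u,W]=\int\Big(\frac\kappa2|Du|^2+\frac12\sum_a|(E_a+i\om b_a)u|^2-\frac{\om^2}2|u|^2+W\Big)X^0\sqrt{|h|}\,dx,\label{squares}\\
\|\pa u\|_{L^2}^2\les|I_g[u,W]|+\|\om u\|_{L^2}^2+\|W\|_{L^1}.\label{positive}
\end{gather}
The same holds with $\om$ replaced by $0$, and then $u$ itself need not be in $L^2$.
\end{lem}

\begin{proof}
Since $\ip{\pa^\mu u}{i\pa_\mu u}=0$, the divergence of the current $\ip{\pa^\mu u}{Du}-X^\mu L$ is the bracket in \eqref{flux}. This gives \eqref{flux} for smooth $u$, and Friedrichs mollification gives the general case.

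For $g=h$ we have $\pa^0u=-X^0(Xu-b_ae_au)$. The integrand of $I_h$, divided by $X^0\sqrt{|h|}$, is thus
\[\Big(\ip{Xu}{Du}-\tfrac12|Xu|^2\Big)+\sum_a\Big(\tfrac12|e_au|^2-\ip{e_au}{b_aDu}\Big)+W.\]
Completing the squares, with $X-D=i\om$ and $e_a-b_aD=E_a+i\om b_a$, gives \eqref{squares}. This implies \eqref{positive} for $g=h$. Passing to $g$ changes the integrand by $O(|g-h|)(|\pa u|^2+|\om u|^2+|W|)$, which is absorbed.
\end{proof}

\section{Reduced Einstein Equations}\label{sec:red}

The rescaled system is
\begin{equation}\label{scaled}
R_{\mu\nu}(g)=\delta^2S_{\mu\nu},\qquad \Box_g\phi=\V'(\phi),\qquad S_{\mu\nu}=\ip{\pa_\mu\phi}{\pa_\nu\phi}+\V(\phi)g_{\mu\nu}.
\end{equation}
Let $\psi=g-h$ and $P(t)=\|\pa\psi(t)\|_{H^2}$. As $\psi(t)$ will vanish at infinity, the Sobolev and Hardy inequalities give
\begin{equation}\label{hardy}
\|\psi\|_{L^\infty}+\|\pa\psi\|_{L^\infty}+\big\||x|^{-1}\psi\big\|_{L^2}\les P.
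\end{equation}
For a symmetric tensor $k$ put $\Gamma_{\mu\alpha\beta}[k]=\frac12(\pa_\alpha k_{\mu\beta}+\pa_\beta k_{\mu\alpha}-\pa_\mu k_{\alpha\beta})$. We use the generalized wave gauge
\[\GG_\mu:=g^{\alpha\beta}\Gamma_{\mu\alpha\beta}[\psi]=0,\]
and replace the first equation of \eqref{scaled} by $2R_{\mu\nu}-\nabla^g_\mu\GG_\nu-\nabla^g_\nu\GG_\mu=2\delta^2S_{\mu\nu}$. Recall that
\[2R_{\mu\nu}=-g^{\alpha\beta}\pa_\alpha\pa_\beta g_{\mu\nu}+g^{\alpha\beta}\big(\pa_\mu\Gamma_{\nu\alpha\beta}[g]+\pa_\nu\Gamma_{\mu\alpha\beta}[g]\big)+(\text{terms quadratic in }\pa g).\]
Insert $g=h+\psi$. The gauge terms cancel $\pa\Gamma[\psi]$. The terms containing no derivative of $\psi$ add up to $2R_{\mu\nu}(h)=0$ when $\psi=0$, so they carry a factor $\psi$. The reduced system is therefore
\begin{equation}\label{reduced}
g^{\alpha\beta}\pa_\alpha\pa_\beta\psi=-2\delta^2S+F,\qquad \Box_g\phi=\V'(\phi),
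\end{equation}
where $F$ is a sum of products
\[\psi\,\pa^2h,\qquad \psi\,\pa h\,\pa h,\qquad \pa h\,\pa\psi,\qquad \pa\psi\,\pa\psi\]
with coefficients smooth in $(h,\psi)$. For small $P$, multiplication by these coefficients is bounded on $H^2$. So \eqref{slow} and \eqref{hardy} give
\begin{equation}\label{F}
\|F\|_{H^2}\les\ep P+P^2.
\end{equation}

\begin{lem}\label{local}
For small $\delta$, the rescaled data have a local development solving \eqref{scaled} and \eqref{reduced}, with $\GG=0$ and $P(0)\les\delta^2$. The functions $\pa^\alpha\phi$, $|\alpha|\le3$, and $\pa^\alpha\psi$, $1\le|\alpha|\le3$, lie in $C_tL^2$. The solution continues as long as $P$ stays small and $\|\phi\|_{H^3}+\|\pa_t\phi\|_{H^2}$ stays bounded.
\end{lem}

\begin{proof}
At $t=0$ give $g$ the lapse and shift of $h$. With $\bar\psi=\bar g-\bar h$, this means
\[\psi=\bar\psi_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad \pa_t\psi_{ij}=2N(\bar K-\bar k)_{ij}+(\mathcal L_\beta\bar\psi)_{ij},\qquad \pa_t\phi=N\phi_1+\beta\cdot\nabla\phi_0,\]
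where all data are rescaled. Apart from multiples of $\nabla\psi$ and $\pa_t\psi_{ij}$, we have $\GG_j=g^{00}\pa_t\psi_{0j}$ and $\GG_0=\frac12g^{00}\pa_t\psi_{00}$. We define $\pa_t\psi_{0\mu}$ by $\GG=0$. By \eqref{data},
\[\|\nabla\bar\psi\|_{H^2}+\|\bar K-\bar k\|_{H^2}\les\delta^2.\]
By Lemma \ref{shift}, $|\nabla^k\beta(0,x)|\les|x|^{-1}$ for $1\le k\le3$. Hardy's inequality now gives $P(0)\les\delta^2$.

The rest is the classical local theory \cite{HKM,CB}. Move the first order part of $\Box_g\phi$ to the right of \eqref{reduced}. On sets where $P$ is small and $(\phi,\pa_t\phi)$ is bounded in $H^3\times H^2$, the right sides are bounded in $H^2$ and Lipschitz from $H^1\times L^2$ to $L^2$. This uses only \eqref{F}, the form of $F$, and the Lipschitz bound on $\V''$. Hence the usual iteration is bounded in these norms and contracts in $H^1\times L^2$, for a time depending only on the bounds. It gives a unique solution of \eqref{reduced} with the stated regularity and continuation property. The difference $\psi(t)-\psi(0)$ lies in $H^3$, so $\psi(t)$ vanishes at infinity.

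The constraints and $\GG(0)=0$ imply $\pa_t\GG(0)=0$. The Bianchi identity and the scalar equation give $g^{\alpha\beta}\nabla^g_\alpha\nabla^g_\beta\GG_\nu+R_\nu{}^\mu\GG_\mu=0$. Hence $\GG=0$, and \eqref{scaled} holds.
\end{proof}

The initial slice is a Cauchy surface, since causal curves have bounded coordinate speed. As in \cite{Yang}, the uniqueness in Theorem \ref{main} is the general geometric uniqueness theorem: two Cauchy developments of the same data extend a common development \cite{CBG,CB}. For $H^3$ solutions see \cite{Parlongue}, which follows Planchon and Rodnianski. That argument needs uniqueness for the reduced equations in wave coordinates and a Ricci tensor in $H^2$. The first follows from the contraction just described, and the second from \eqref{scaled}.

In our gauge the coefficients of the wave operator contain no derivative of $\psi$:
\begin{equation}\label{box}
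\Box_g=g^{\alpha\beta}\pa_\alpha\pa_\beta-\Gamma^\nu\pa_\nu,\qquad \Gamma^\nu=g^{\nu\mu}g^{\alpha\beta}\Gamma_{\mu\alpha\beta}[h].
\end{equation}

\section{Stability of the Soliton}\label{sec:stab}

\subsection{Decomposition of the Solution and Bootstrap Assumptions}

Given a time $t$, a phase $\theta$ and a position $\xi$, let $\Phi$ be the soliton \eqref{Phi} formed with
\[G=h(t,\xi),\qquad U=X(t,\xi),\qquad e_a=e_a(t,\xi).\]
It is a function on all of $\R^{1+3}$, and \emph{its derivatives are always taken with these parameters held fixed}. Put
\[v=\phi-\Phi,\qquad \|u\|_k=\sum_{|\alpha|\le k}\|\pa^\alpha u(t,\cdot)\|_{L^2},\qquad \N_k=\|v\|_k,\qquad r=|\xi-\gamma(t)|.\]
These norms include time derivatives. In the coordinates \eqref{slice} we associate with $v$ the pair
\begin{equation}\label{pair}
Z=(z,w)=e^{-i(\theta-\om b\cdot y)}\big(v,(U-i\om)v\big)(t,\xi+y^aE_a),
\end{equation}
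with $b$ and $E_a$ evaluated at $(t,\xi)$. Its norm in $H^1\times L^2$ is comparable to $\N_1$.

We define the curve $(\theta(t),\xi(t))$ by
\begin{equation}\label{orth}
(\theta,\xi)(0)=\ep^{-1}(\theta_0,\xi_0),\qquad \ell_k(Z(t))=\ell_k(Z(0)),\quad k=0,1,2,3.
\end{equation}
Lemma \ref{modulation} shows that this is possible.

Let $\eta>0$ be a small constant, to be fixed in Section \ref{sec:end}, and suppose that
\begin{equation}\label{range}
\ep\le\eta^2,\qquad \delta\le\eta\ep.
\end{equation}
We work on an interval $[0,t_1]\subset[0,T/\ep]$ on which the solution and the curve exist and
\begin{equation}\label{boot}
\N_3\le\ep/\eta,\qquad P\le\eta\ep^2.
\end{equation}
Implicit constants do not depend on $\eta$ or $t_1$, and suprema are taken over $[0,t_1]$.

Since $\N_3\le\ep^{1/2}\le\eta$, we have $\|\phi\|_3\les1$ and $|\phi|+|\pa\phi|\les1$. Use \eqref{hardy}, \eqref{F} and \eqref{box}, and solve \eqref{reduced} for $\pa_t^2\psi$. This gives
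\begin{equation}\label{coeff}
\begin{gathered}
|\psi|+|\pa\psi|\les\ep^2,\qquad \|\pa^2\psi\|_{H^1}\les P+\delta^2\les\ep^2,\\
|\pa g|+|\Gamma^\nu|\les\ep,\qquad |\pa\Gamma^\nu|\les\ep^2,\qquad |\pa^2g|+|\pa^2\Gamma^\nu|\les\ep^2+|\pa^2\psi|.
\end{gathered}
\end{equation}
Next,
\[\Box_gv=\V'(\phi)-\V'(\Phi)-(\Box_g-\Box_G)\Phi,\qquad D\Phi=(X-U)\Phi.\]
On the slice, $|g-G|+|X-U|\les\ep(1+|x-\xi|)$ and $\Phi$ decays exponentially. Hence
\begin{equation}\label{basic}
\|\Box_gv\|_1\les\ep+\N_1,\qquad \|D\Phi\|_2\les\ep,\qquad \|D\phi\|_k\les\ep+\N_{k+1}\quad(k\le2).
\end{equation}
Expressing $\pa_t^2v$ through $\Box_gv$, and then differentiating once, we also get
\begin{equation}\label{time}
\N_k\les\ep+\|v\|_{H^k}+\|\pa_tv\|_{H^{k-1}},\qquad k=2,3.
\end{equation}
The derivation of \eqref{time} uses only $|\phi|\les1$ and $P\les\ep^2$, so it is valid at $t=0$ without \eqref{boot}. There $\pa_t\phi=N\phi_1+\beta\cdot\nabla\phi_0$. The same formula, with $N$ and $\beta$ frozen at $\xi(0)$, gives $\pa_t\Phi$ in terms of the normal derivative of $\Phi$. Thus \eqref{data} yields
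\begin{equation}\label{initial}
\N_3(0)\les\ep,\qquad r(0)=0.
\end{equation}

\subsection{Modulation Equations}

\begin{lem}\label{modulation}
As long as $\ep+\N_1$ is small and $|\phi|+|\pa\phi|\les1$, the conditions \eqref{orth} define a $C^1$ curve with bounded derivative, and
\[|\dot\xi-\dot\gamma|\les\ep+\ep r+\N_1.\]
\end{lem}

\begin{proof}
We have $z=e^{-i(\theta-\om b\cdot y)}\phi(t,\xi+y^aE_a)-f(y)$. So $\ell_0(Z),\dots,\ell_3(Z)$ are $C^1$ functions of $(t,\theta,\xi)$. Along any $C^1$ curve, \eqref{slow} gives
\[\dot z=e^{-i(\theta-\om b\cdot y)}(\pa_t+\dot\xi\cdot\nabla-i\dot\theta)\phi+O\big(\ep(1+|\dot\xi|)|y|\big).\]
Parametrize $(\dot\theta,\dot\xi)$ by $\zeta\in\R^4$ through
\[\pa_t+\dot\xi\cdot\nabla=U/U^0+\zeta^aE_a,\qquad \zeta^0=\om/U^0-\om b_a\zeta^a-\dot\theta.\]
If $\phi$ is replaced by $\Phi$, the first term of $\dot z$ becomes $i\zeta^0f+\zeta^a\pa_af$. Consequently
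\[\frac d{dt}\ell_k(Z)=c_k\zeta^k+O\big((\ep+\N_1)(1+|\zeta|)\big),\qquad k=0,1,2,3\quad\text{(no sum)},\]
where $c_0=\|f\|_{L^2}^2$, $c_a=\frac13\|\nabla f\|_{L^2}^2$, and the error is affine in $\zeta$. The Jacobian in $(\theta,\xi)$ is thus invertible. The implicit function theorem gives the curve, with $|\zeta|\les\ep+\N_1$. Finally $\dot\gamma^j=(X^j/X^0)(t,\gamma)$, which differs from $U^j/U^0$ by $O(\ep r)$.
\end{proof}

\subsection{Energy Decomposition}

Let
\[I(t)=I_g[\phi,\V(\phi)],\qquad I_*=\int\Big(\frac12|\nabla f|^2-\frac{\om^2}2f^2+\V(f)\Big)dy.\]

\begin{prop}\label{lyapunov}
We have $|I(0)-I_*|\les\ep^2$ and $\N_1(t)^2\les\ep^2+|I(t)-I_*|$.
\end{prop}

\begin{proof}
\emph{Step 1: the charge.} Since $\ip{\V'(\phi)}{i\phi}=0$, the charge $Q=-\int\ip{\pa^0\phi}{i\phi}\sqrt{|g|}\,dx$ is conserved. Replacing $g$ by $G$ changes it by $O(\ep+\N_1^2)$. Use $\pa^0=-U^0(U-b_ae_a)$ for the metric $G$, together with $e_a=E_a+i\om b_a+b_a(U-i\om)$ and \eqref{slice}. This gives
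\begin{align*}
Q&=\int\Big(\om|f+z|^2+\ip{\kappa w-b\cdot\nabla(f+z)}{i(f+z)}\Big)dy+O(\ep+\N_1^2)\\
&=\om\|f\|_{L^2}^2+\ell_4(Z)+O(\ep+\N_1^2).
\end{align*}
Now $\N_1^2\le\ep$. Comparing with $t=0$, and using \eqref{orth} and \eqref{initial}, we obtain
\begin{equation}\label{ells}
|\ell_k(Z)|\les\ep,\qquad k=0,\dots,4.
\end{equation}

\emph{Step 2: expansion of $I$.} Replacing $g$ by $h$ changes $I$ by $O(\ep^2)$. Expand \eqref{squares} at $\Phi$ in powers of $v$. As $\V''$ is locally Lipschitz and $\|v\|_{L^3}\les\N_1$,
\[I=I_0+I_1+\tfrac12I_2+O(\ep^2+\N_1^3).\]
Here $I_j$ is homogeneous of degree $j$ in $v$, and $I_2=\int\rho(v)\,dx$ with
\[\rho(v)=\Big(\kappa|Dv|^2+\sum_a|(E_a+i\om b_a)v|^2-\om^2|v|^2+\ip{\V''(\Phi)v}{v}\Big)X^0\sqrt{|h|}.\]
If $h$ and the frame are frozen at $(t,\xi)$, then by \eqref{slice} the functional \eqref{squares} at $\Phi+v$ becomes exactly
\[\int\Big(\frac\kappa2|w|^2+\frac12|\nabla(f+z)|^2-\frac{\om^2}2|f+z|^2+\V(f+z)\Big)dy.\]
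Its constant term is $I_*$. Its linear term vanishes by the equation for $f$. Its quadratic term is $\frac12\HH(Z,Z)$.

The true coefficients differ from the frozen ones by $O(\ep|x-\xi|)$, so $|I_1|\les\ep\N_1$. By the definition of $I_h$, the integrand of $I_0$ is a combination of the expressions in Lemma \ref{laue}(a). Its coefficients have second derivatives $O(\ep^2)$, so $I_0=I_*+O(\ep^2)$. Hence
\begin{equation}\label{expansion}
I-I_*=\tfrac12I_2+O(\ep^2+\ep\N_1+\N_1^3).
\end{equation}
With \eqref{initial} and $|I_2|\les\N_1^2$, this proves the first claim.

\emph{Step 3: positivity of $I_2$.} Let $\chi=\chi_0(\ep^{1/2}(x-\xi))$. Where $\chi\ne1$, the matrix $\V''(\Phi)$ is close to $m^2$ times the identity, and $m^2>\om^2$. There $\rho(v)\gtrsim|v|^2+|\pa v|^2$.

On the support of $\chi$ the coefficients are within $O(\ep^{1/2})$ of the frozen ones, and $|\nabla\chi|\les\ep^{1/2}$. If $Z_\chi$ is the pair \eqref{pair} associated with $\chi v$, then
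\[\int\chi^2\rho(v)\,dx=\HH(Z_\chi,Z_\chi)+O(\ep^{1/2}\N_1^2).\]
By \eqref{ells} and the exponential decay of $f$, we have $|\ell_k(Z_\chi)|\les\ep$. Proposition \ref{coercive} applies uniformly, because $\kappa\gtrsim1$. It gives
\[\int\chi^2\rho(v)\,dx\ge c\int\chi^2(|v|^2+|\pa v|^2)\,dx-C\ep^2-C\ep^{1/2}\N_1^2.\]
Adding $\int(1-\chi^2)\rho(v)\,dx$, we find $I_2\ge c'\N_1^2-C\ep^2$ for small $\eta$. The second claim now follows from \eqref{expansion}.
\end{proof}

\subsection{Energy Estimates}

The next lemma controls the interaction between the field and $\psi$. We use it both for $I$ and for the metric.

\begin{lem}\label{parts}
Let $B$ be a component of $\sqrt{|g|}\,T^{\mu\nu}(g,\phi;\V(\phi))$ or of $\sqrt{|g|}\,S_{\mu\nu}$. For $|\alpha|\le2$ and $t\le t_1$,
\[\Big|\int_0^t\!\!\int\nabla^\alpha B\;X\nabla^\alpha\psi\,dx\,ds\Big|\les\big(1+\ep^{-1}\sup\N_3\big)\sup P.\]
\end{lem}

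\begin{proof}
The function $B$ is a combination of $\ip{\pa_\mu\phi}{\pa_\nu\phi}$ and $\V(\phi)$, with coefficients smooth in $g$. By phase invariance,
\[X\ip{\pa_\mu\phi}{\pa_\nu\phi}=\ip{D\pa_\mu\phi}{\pa_\nu\phi}+\ip{\pa_\mu\phi}{D\pa_\nu\phi},\qquad X\V(\phi)=\ip{\V'(\phi)}{D\phi}.\]
Also $D\pa_\mu\phi=\pa_\mu D\phi-(\pa_\mu X^\nu)\pa_\nu\phi$. Using \eqref{coeff}, \eqref{basic} and the product rules $H^1\cdot H^1\subset L^2$ and $H^1\cdot H^2\subset H^1\cap L^1$, we get
\[\|B\|_{L^1}+\|B\|_2\les1,\qquad \|XB\|_{L^1}+\|XB\|_{H^1}\les\ep+\N_3.\]
The integral to be estimated equals
\[\Big[\int X^0\,\nabla^\alpha B\,\nabla^\alpha\psi\,dx\Big]_0^t-\int_0^t\!\!\int\Big(\nabla^\alpha XB+[X,\nabla^\alpha]B+(\pa_\mu X^\mu)\nabla^\alpha B\Big)\nabla^\alpha\psi\,dx\,ds.\]
If $\alpha=0$, use the $L^1$ bounds and $\|\psi\|_{L^\infty}\les P$. If $|\alpha|=1$ or $2$, the last bracket is $O(\ep+\N_3)$ in $H^{-1}$, while $\|\nabla^\alpha\psi\|_{H^1}\les P$. In both cases the boundary terms are $O(\sup P)$, and the inner integral is $O((\ep+\N_3)P)$. Since $t\le T/\ep$, the lemma follows.
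\end{proof}

\begin{prop}\label{H1}
On $[0,t_1]$ we have $\N_1\les\ep$ and $r\les1$.
\end{prop}

\begin{proof}
For $u=\phi$ and $W=\V(\phi)$ the first two terms in \eqref{flux} cancel. Moreover
\[(\mathcal L_Xg)_{\mu\nu}=\pi_{\mu\nu}+X\psi_{\mu\nu}+O(\ep^3).\]
By Lemma \ref{parts} and \eqref{boot}, the term $X\psi$ contributes at most $C(1+\eta^{-1})\eta\ep^2\les\ep^2$ to $I(t)-I(0)$. The term $O(\ep^3)$ also contributes $O(\ep^2)$.

It remains to estimate $\int T^{\mu\nu}\pi_{\mu\nu}\sqrt{|g|}\,dx$. We make three replacements, and bound each error by \eqref{pi}.
\begin{itemize}
\item Replacing $g$ by $h$ costs $O(\ep^3)$.
\item Replacing $\phi$ by $\Phi$ costs $O(\ep^2(1+r)\N_1+\ep\N_1^2)$. Here we use $|\pi|\les\ep^2(r+|x-\xi|)$ on the terms linear in $v$, and $|\pi|\les\ep$ on the rest.
\item Freezing $h$ and $\pi$ at $(t,\xi)$ costs $O(\ep^3)$, by Lemma \ref{laue}(a).
\end{itemize}
By Lemma \ref{laue}(b), what is left is a multiple of $\pi(X,X)(t,\xi)=0$.

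Let $\mathcal E=\N_1^2+\ep^2r^2$. The three errors are $O(\ep^3+\ep\mathcal E)$, so Proposition \ref{lyapunov} gives
\[\N_1(t)^2\les\ep^2+\ep\int_0^t\mathcal E\,ds.\]
By Lemma \ref{modulation} and Cauchy--Schwarz, $\ep^2r(t)^2$ obeys the same bound. Gronwall's inequality on an interval of length at most $T/\ep$ gives $\mathcal E\les\ep^2$.
\end{proof}

\subsection{Estimates of Higher Sobolev Norms}

\begin{prop}\label{H3}
On $[0,t_1]$ we have $\N_3\les\ep$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $D^2\phi$.} Every $u$ with $\|u\|_2<\infty$ satisfies
\begin{equation}\label{elliptic}
\|u\|_2\les\|\Box_gu\|_0+\|Du\|_1+\|u\|_1.
\end{equation}
Indeed, in each second derivative of $u$ we may replace $\pa_t$ by $-(X^j/X^0)\pa_j$, with an error $O(|\pa Du|+|\pa u|)$. This turns $\Box_gu$ into $a^{ij}\pa_i\pa_ju$. Here $a^{ij}k_ik_j=g^{\mu\nu}k_\mu k_\nu$, with $k_0$ chosen so that $k_\mu X^\mu=0$. Since $X$ is uniformly timelike for $g$, the Lipschitz matrix $a^{ij}$ is uniformly positive definite. The standard $H^2$ elliptic estimate gives \eqref{elliptic}.

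Apply \eqref{elliptic} first to $\pa v$ and then to $Dv$. By \eqref{coeff}, the commutators of $\Box_g$ with $\pa$ and $D$ are second order operators with bounded coefficients. So \eqref{basic} gives
\begin{equation}\label{reduction}
\N_3\les\ep+\N_2+\|Dv\|_2\les\ep+\N_2+\|D^2v\|_1\les\ep+\N_2+\|D^2\phi\|_1.
\end{equation}
By \eqref{time}, interpolation and Proposition \ref{H1},
\begin{equation}\label{interp}
\N_2^2\les\ep^2+\N_1\N_3\les\ep^2+\ep\N_3.
\end{equation}

\emph{Step 2: the energy of $D^2\phi$.} Put
\[u=D^2\phi,\qquad W=\tfrac12\ip{\V''(\phi)u}{u},\qquad M=\ep+\N_3.\]
By \eqref{basic} and Proposition \ref{H1},
\begin{equation}\label{Dphi}
\|D\phi\|_{L^2}\les\ep,\qquad \|D\phi\|_{L^\infty}+\|D\phi\|_2+\|u\|_1\les M,\qquad \|u\|_0\les\ep+\N_2.
\end{equation}
Locally $D=e^{i\om s}Xe^{-i\om s}$, where $s$ is a function with $Xs=1$. Since $\V$ is phase invariant and $\V''$ is locally Lipschitz, the chain rule applied to $e^{-i\om s}\phi$ gives, almost everywhere,
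\begin{equation}\label{chain}
|D^2(\V'(\phi))-\V''(\phi)u|\les|D\phi|^2,\qquad |XW-\ip{\V''(\phi)u}{Du}|\les|D\phi||u|^2.
\end{equation}
Let $\mathcal C=[\Box_g,X]$. Then
\[\Box_gu=D^2(\V'(\phi))+2\,\mathcal CD\phi+[X,\mathcal C]\phi.\]
Both $\mathcal C$ and $[X,\mathcal C]$ are second order operators. By \eqref{slow} and \eqref{coeff}, their coefficients are $O(\ep)$ and $O(\ep^2+|\pa^2\psi|)$ respectively. Using $H^1\subset L^4$, we obtain
\[\|\Box_gu-\V''(\phi)u\|_{L^2}\les\|D\phi\|_{L^2}\|D\phi\|_{L^\infty}+\ep\|D\phi\|_2+(\ep^2+\|\pa^2\psi\|_{H^1})\|\phi\|_3\les\ep M.\]
Also $\int|D\phi||u|^2\,dx\les\ep M^2$ and $|\mathcal L_Xg|\les\ep$. Hence \eqref{flux} and \eqref{chain} give
\[\Big|\frac d{dt}I_g[u,W]\Big|\les\ep M^2.\]
Initially $I_g[u,W]=O(\ep^2)$ by \eqref{initial}. Combining this with \eqref{positive} and \eqref{reduction}--\eqref{Dphi}, we find
\[\N_3(t)^2\les\ep^2+\ep\N_3(t)+\ep\int_0^t\N_3^2\,ds.\]
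Absorb the middle term and apply Gronwall's inequality.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:end}

\subsection{Estimates of the Metric}

\begin{prop}\label{metric}
On $[0,t_1]$ we have $P\les\delta^2$.
\end{prop}

\begin{proof}
Multiply the first equation of \eqref{reduced} by $\sqrt{|g|}$ and apply $\nabla^\alpha$, $|\alpha|\le2$. By \eqref{coeff} and $H^1\subset L^4$, the commutator terms are $O(\ep\|\pa^2\psi\|_{H^1})$ in $L^2$. With \eqref{F} and \eqref{box}, this shows that each scalar function $u=\nabla^\alpha\psi_{\mu\nu}$ satisfies
\[\Big\|\sqrt{|g|}\,\Box_gu+2\delta^2\nabla^\alpha\big(\sqrt{|g|}\,S_{\mu\nu}\big)\Big\|_{L^2}\les\ep(P+\delta^2).\]
Apply Lemma \ref{energy} to $u$, with $W=0$ and with $\om$ replaced by $0$. By Lemma \ref{parts} and Proposition \ref{H3}, the source $S$ contributes $O(\delta^2\sup P)$. Summing over $\alpha,\mu,\nu$ and using $P(0)\les\delta^2$, we get
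\[P(t)^2\les\delta^4+\delta^2\sup P+\ep\int_0^tP^2\,ds.\]
Gronwall's inequality gives $\sup P^2\les\delta^4+\delta^2\sup P$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assume \eqref{range}. By Lemma \ref{local}, \eqref{initial} and Lemma \ref{modulation}, the solution and the curve exist and satisfy \eqref{boot} for a short time, provided $\eta$ is small. On any interval $[0,t_1]$ where \eqref{boot} holds, Propositions \ref{H3} and \ref{metric} give
\[\N_3\le C_1\ep,\qquad P\le C_1\delta^2\le C_1\eta^2\ep^2,\]
with $C_1$ independent of $\eta$. Fix $\eta$ small enough for the preceding arguments and with $C_1\eta\le\frac12$. Both bounds in \eqref{boot} are then improved by a factor of two.

The quantities $\N_3$ and $P$ are continuous in $t$. While \eqref{boot} holds, Lemma \ref{local} continues the solution and Lemma \ref{modulation} continues the curve. Both therefore exist on all of $[0,T/\ep]$, and there
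\begin{equation}\label{final}
P\les\delta^2,\qquad \N_3\les\ep,\qquad r\les1.
\end{equation}
With $\ep^*=\min\{\eta^2,\eta^{1/(q-1)}\}$, either hypothesis on $\delta$ in the theorem implies \eqref{range}.

Finally we undo the scaling. In terms of the rescaled $\theta$, $\xi$ and $X$, set
\[\la(t)=\Big(\om_0,\ \ep\theta(t/\ep),\ \ep\xi(t/\ep),\ \frac{(X^1,X^2,X^3)}{X^0}\big(t/\ep,\xi(t/\ep)\big)\Big),\qquad 0\le t\le T.\]
This is a $C^1$ curve with $\la(t)\in\Ls(t)$. By Definition \ref{def}, the functions $\phi_S^\ep(\ep x;\la(t))$ and $\ep\psi_S^\ep(\ep x;\la(t))$ are exactly $\Phi$ and $\pa_t\Phi$ at $(t/\ep,x)$. So the first two bounds in \eqref{final} give (1) and (2). The position in $\la(t)$ is at distance $\ep r$ from $\gamma_0(t)$, and by \eqref{slow} its velocity is within $O(\ep r)$ of $\gamma_0'(t)$. So the third bound gives (3). Uniqueness was discussed in Section \ref{sec:red}. \qed

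\end{document}
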